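\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Finite two-loop neutrino masses from modular $S_4'$ symmetry with seven flavour parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a two-loop neutrino mass model based on the double cover of the modular $S_4$ group, an unbroken $Z_3$ and generalized CP. The two-loop amplitude is finite, and all dark sector parameters factor out of the neutrino mass matrix, whose shape depends on the modulus alone. Seven real parameters, including the modulus, then determine the twelve lepton masses, angles and phases. The existing two-loop $S_4$ model needs at least thirteen, and we show that its amplitude requires a counterterm. We solve the flavour sector analytically, derive a sum rule and exclude the inverted ordering. At a point that reproduces the charged lepton masses, both mass splittings, $\theta_{12}$ and $\theta_{13}$, the model gives $m_1=0$, $\sin^2\theta_{23}=0.462$, $\delta_{\rm CP}=180^\circ\pm13.5^\circ$ (two CP conjugate solutions) and $m_{\beta\beta}=1.75$ meV, in agreement with the December 2026 global fits. The ratios of the radiative lepton decay rates depend on one further number, and a semi-annihilating scalar is a viable dark matter candidate.
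\end{abstract}

\maketitle

\section{Introduction}

The Standard Model (SM) explains neither neutrino masses, nor the pattern of lepton mixing, nor dark matter (DM). Radiative models relate the first and the last of these problems, because the symmetry that removes the tree-level neutrino mass can also stabilize a particle in the loop \cite{Ma06}. Modular invariance addresses the second, by turning the Yukawa couplings into known functions of one modulus $\tau$ \cite{Feruglio}. The two ideas have been combined at one \cite{OkadaOrikasa,Chakra}, two \cite{NomuraOkada,CH,Ring} and three loops \cite{ThreeLoop}.

Our starting point is the two-loop $S_4\times Z_3$ model of C\'arcamo Hern\'andez \emph{et al.} \cite{CH}, which accommodates the oscillation data for normal ordering together with lepton flavour violation (LFV) and DM. It leaves two problems open. The first is predictivity. The model has eleven independent Yukawa couplings besides $\tau$, the masses in the loop also affect the mixing, and its solutions cover all values of $\delta_{\rm CP}$. The more recent two-loop model of Ref.~\cite{Ring} and the three-loop model of Ref.~\cite{ThreeLoop} have at least eleven real flavour parameters. The second is calculability. As shown in Appendix~\ref{app:loop}, the inner loop of Ref.~\cite{CH} diverges, and its counterterm gives neutrinos an arbitrary mass at one loop.

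In this work we solve both problems with the same number of new fermions and one scalar fewer. We use the two-loop $Z_3$ mechanism of Ma \cite{Ma07}, studied further by Aoki and Toma \cite{AokiToma} without a flavour symmetry. We choose the modular weights so that the two dark fermions can enter the neutrino mass only together. The result is
\begin{equation}
M_\nu\propto CF^T+FC^T,\qquad
C_i=a_i^3,\quad F_i=a_i^3(a_j^2-a_k^2),\quad
a=(\theta_2^2,\,i\theta_3^2,\,\theta_4^2),
\label{eq:main}
\end{equation}
where $\theta_n(\tau)$ are the Jacobi theta constants and $(i,j,k)$ is cyclic. A symmetrized product of two vectors is familiar from minimal seesaw models \cite{Gavela}, where the vectors are free. Here both are fixed by $\tau$.

The complete lepton sector has seven real parameters. We know of no radiative modular model with so few, and we have not found the texture \eqref{eq:main} or its sum rule in the literature. Tree-level models with seven \cite{gCP,Qu} and with six \cite{DLY,DLMP} parameters do exist (see also Ref.~\cite{Li} for non-holomorphic $S_4'$ models), and we do not lower that count. We note, however, that the best fit of the six-parameter model in Ref.~\cite{DLMP}, $\sin^2\theta_{12}=0.329$, now lies outside the $3\sigma$ range \cite{NuFit}.

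The model is defined in Sec.~\ref{sec:model} and its scalar sector is discussed in Sec.~\ref{sec:scalar}. In Sec.~\ref{sec:lepton} we solve the lepton sector and compare it with data. Secs.~\ref{sec:lfv} and \ref{sec:dm} deal with LFV and DM, and Sec.~\ref{sec:summary} contains our conclusions. The derivations are collected in three appendices. All model values quoted below follow by substitution in the displayed formulas; no numerical scan is used.

\section{The Model}
\label{sec:model}

We add to the SM an inert doublet $\eta$, a complex singlet $\varphi$ and two Dirac singlets, written as left-handed Weyl fields $N_a,N_a^c$ with $a=1,2$. The flavour group is $\Gamma_4'\simeq S_4'$. We denote its singlets by $\mathbf 1_n=\chi^n$ and its triplets by $\mathbf 3_n=\chi^nR$, with $n$ defined modulo 4. Here $R$ is the rotation representation of $S_4$ and $\chi$ is a character of order four (Appendix~\ref{app:forms}). A field of weight $k$ transforms with the factor $(c\tau+d)^{-k}$. The assignments are given in Table~\ref{tab:fields}.

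\begin{table}[h]
\centering
\begin{tabular}{c|ccc|cccc|cccc}
\hline\hline
 & $H$ & $\eta$ & $\varphi$ & $L$ & $e^c$ & $\mu^c$ & $\tau^c$ & $N_1$ & $N_2$ & $N_1^c$ & $N_2^c$\\
\hline
$SU(2)_L$ & $\mathbf2$ & $\mathbf2$ & $\mathbf1$ & $\mathbf2$ & $\mathbf1$ & $\mathbf1$ & $\mathbf1$ & $\mathbf1$ & $\mathbf1$ & $\mathbf1$ & $\mathbf1$\\
$U(1)_Y$ & $1/2$ & $1/2$ & 0 & $-1/2$ & 1 & 1 & 1 & 0 & 0 & 0 & 0\\
$S_4'$ & $\mathbf1_0$ & $\mathbf1_0$ & $\mathbf1_0$ & $\mathbf3_1$ & $\mathbf1_2$ & $\mathbf1_0$ & $\mathbf1_3$ & $\mathbf1_0$ & $\mathbf1_0$ & $\mathbf1_0$ & $\mathbf1_0$\\
$k$ & 0 & 0 & 0 & 4 & $-3$ & 3 & $-2$ & $-1$ & 1 & 1 & $-1$\\
$Z_3$ & 0 & 1 & 1 & 0 & 0 & 0 & 0 & $-1$ & $-1$ & 1 & 1\\
\hline\hline
\end{tabular}
\caption{Fields and their charges. Quarks are neutral under the new symmetries.}
\label{tab:fields}
\end{table}

As in Ref.~\cite{CH}, the Lagrangian is renormalizable, the couplings are holomorphic modular forms, and the kinetic terms are minimal. The last condition is an assumption, as usual in bottom-up modular models \cite{Kahler}. We also impose generalized CP \cite{gCP}.

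With $a_i$ as in Eq.~\eqref{eq:main} and $(i,j,k)$ cyclic, define
\begin{equation}
x_i=a_i^2,\qquad d_i=x_j-x_k,\qquad S=\sum_ix_i^2,\qquad P=x_1x_2x_3,\qquad \Delta=d_1d_2d_3 .
\end{equation}
Jacobi's identity reads $x_1+x_2+x_3=0$. The triplets that we need are
\begin{equation}
\begin{array}{llll}
A_i=a_i & (k=1,\ \mathbf3_1),\qquad & B_i=a_ja_k & (k=2,\ \mathbf3_0),\\
C_i=a_ix_i & (k=3,\ \mathbf3_3), & F_i=a_ix_id_i & (k=5,\ \mathbf3_3),\\
G=SC+\xi PA & (k=7,\ \mathbf3_3).
\end{array}
\label{eq:triplets}
\end{equation}
Appendix~\ref{app:forms} shows that $A,B,C,F$ are the only forms with their weights and representations, and that $SC$ and $PA$ span the space containing $G$. Generalized CP makes $\xi$ real. The most general fermion interactions are therefore
\begin{align}
-\mathcal L_Y={}&\big(h_e\,e^c\hat A+h_\mu\,\mu^c\hat G+h_\tau\,\tau^c\hat B\big)\cdot(H^\dagger L)
+\big(f_1N_1\hat C+f_2N_2\hat F\big)\cdot(L\eta)\notag\\
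&+M_1N_1N_1^c+M_2N_2N_2^c+g\,\varphi^*N_1N_2+g'\varphi\,N_1^cN_2^c+{\rm H.c.}
\label{eq:L}
\end{align}
The dot is the bilinear product in flavour space, and $L\eta=\nu\eta^0-\ell\eta^+$. A hat denotes a unit vector: once $\tau$ is fixed, the norms and the powers of ${\rm Im}\,\tau$ are absorbed in $h_\alpha$ and $f_a$. We work on the hierarchical branch $|h_e/h_\mu|,\,|h_\mu/h_\tau|\le0.1$.

The bilinears $N_aN_a$, $N_a^cN_a^c$, $N_1N_2^c$ and $N_2N_1^c$ have weight $\pm2$. They are absent because $SL(2,\mathbb Z)$ has no holomorphic form of these weights. Consequently, the second line of Eq.~\eqref{eq:L} conserves an accidental $U(1)_X$ under which each dark fermion has a charge equal to its weight. Only $f_1$ and $f_2$ break this symmetry, and they do so with opposite charges.

\section{The scalar sector}
\label{sec:scalar}

The scalars are modular singlets of weight zero, so that the general potential is
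\begin{align}
V={}&\lambda_1\Big(H^\dagger H-\frac{v^2}2\Big)^2+\mu_\eta^2\eta^\dagger\eta+\mu_\varphi^2|\varphi|^2+\lambda_2(\eta^\dagger\eta)^2+\lambda_3|\varphi|^4+\lambda_4(H^\dagger H)(\eta^\dagger\eta)+\lambda_5|H^\dagger\eta|^2\notag\\
&+\lambda_6(H^\dagger H)|\varphi|^2+\lambda_7(\eta^\dagger\eta)|\varphi|^2
+\Big[\mu_1(\eta^\dagger H)\varphi+\frac{\mu_2}6\varphi^3+\frac{\lambda_8}2(H^\dagger\eta)\varphi^2+{\rm H.c.}\Big],
\label{eq:V}
\end{align}
with $v=246$ GeV. For $\mu_1=\mu_2=0$ the theory conserves a lepton number under which $(L,N,N^c,\eta,\varphi)$ have charges $(\frac32,\frac12,-\frac12,-2,1)$. Small values of $\mu_{1,2}$ are thus technically natural.

The inert masses are $m_{\eta^\pm}^2=\mu_\eta^2+\lambda_4v^2/2$, $m_\eta^2=m_{\eta^\pm}^2+\lambda_5v^2/2$ and $m_\varphi^2=\mu_\varphi^2+\lambda_6v^2/2$. The neutral states $\eta^0$ and $\varphi$ mix through an angle
\begin{equation}
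\tan2\beta=\frac{\sqrt2\,|\mu_1|v}{m_\eta^2-m_\varphi^2}.
\end{equation}
Their real and imaginary parts stay degenerate to all orders, since $Z_3$ is exact.

\subsection{Constraints on the scalar potential}

The $Z_3$ symmetric vacuum is the global minimum of $V$ if $\mu_\eta^2,\mu_\varphi^2,\lambda_1,\lambda_4>0$, $\lambda_{2,5,6,7}\ge0$, and
\begin{equation}
4|\mu_1|^2<\lambda_4\mu_\varphi^2,\qquad
\lambda_3\ge\frac{|\lambda_8|^2}{2\lambda_4}+\frac{|\mu_2|^2}{18\mu_\varphi^2}.
\label{eq:stab}
\end{equation}
Indeed, the three terms in brackets in Eq.~\eqref{eq:V}, with their conjugates, are bounded in modulus by
\begin{equation}
\frac{\lambda_4}2|H|^2|\eta|^2+\frac{2|\mu_1|^2}{\lambda_4}|\varphi|^2,\qquad
\frac{\mu_\varphi^2}2|\varphi|^2+\frac{|\mu_2|^2}{18\mu_\varphi^2}|\varphi|^4,\qquad
\frac{\lambda_4}2|H|^2|\eta|^2+\frac{|\lambda_8|^2}{2\lambda_4}|\varphi|^4 ,
\end{equation}
respectively. Hence $V\ge0$, with equality only at $\eta=\varphi=0$ and $H^\dagger H=v^2/2$. No scalar mixes with the Higgs boson, whose tree-level couplings to SM particles are unchanged.

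\section{Lepton masses and mixings}
\label{sec:lepton}

\subsection{The neutrino mass matrix}

Without $g$ and $g'$, a fermion number with charges $(1,-1,1)$ for $(L,N,N^c)$ is conserved along each fermion line. The open line of a Majorana mass diagram must therefore contain two $f$ vertices and a $g$ or $g'$ vertex. In the minimal case it emits $\eta$, $\eta$ and $\varphi$. Neither one nor two of these scalars are neutral under $Z_3$, so all three must be joined together, which takes two loops. This argument does not involve the modular weights, so no non-holomorphic counterterm can lower the loop order.

Treating $f_a$ as spurions of $U(1)_X$, the only neutral combination of second order is $f_1f_2$. Therefore
\begin{equation}
\boxed{\;M_\nu=f_1f_2\,I\,\big(\hat C\hat F^T+\hat F\hat C^T\big)\;}
\label{eq:Mnu}
\end{equation}
to all orders in $v$ and in the gauge, scalar and $g,g'$ couplings. The relative corrections are of order $|f_a|^2/16\pi^2$ and $|h_\tau|^2/16\pi^2$, times logarithms. The flavour-blind factor $I$ is a convergent integral, given in Eq.~\eqref{eq:I}. For $g=\mu_2=0$ and at order $v^2$ it obeys
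\begin{equation}
|I|\ge0.16\,\frac{v^2|\mu_1\lambda_8g'|\,M_1M_2}{(16\pi^2)^2M^4},
\label{eq:Ibound}
\end{equation}
where $M$ is the largest mass in the loop. The dark sector thus sets only the overall scale, and the flavour observables depend on
\begin{equation}
{\rm Re}\,\tau,\quad{\rm Im}\,\tau,\quad\xi,\quad|h_e|,\quad|h_\mu|,\quad|h_\tau|,\quad|f_1f_2I| .
\end{equation}

\subsection{Analytic solution}

Only ratios of the $x_i$ matter, so we rescale them to
\begin{equation}
x=(2w,\,-1-w,\,1-w),\qquad
w=\frac{\theta_2^4}{\theta_3^4+\theta_4^4}=8q\,(1-20q^2+462q^4+\dots),\qquad q=e^{i\pi\tau}.
\end{equation}
Then $d=(-2,1-3w,1+3w)$, $S=2+6w^2$, $P=-2w(1-w^2)$ and $\Delta=-2(1-9w^2)$. Writing $X_i=|x_i|$ and $\langle p,p'\rangle=p^\dagger p'$, we have
\begin{equation}
Q\equiv\|B\|^2=X_1X_2+X_2X_3+X_3X_1,\qquad \|C\|^2=\sum_iX_i^3,\qquad \|F\|^2=\sum_iX_i^3|d_i|^2 .
\end{equation}

Let $\rho=|\langle\hat C,\hat F\rangle|$. Appendix~\ref{app:mixing} shows that the neutrino masses are $0$ and $|f_1f_2I|(1\mp\rho)$. For normal ordering,
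\begin{equation}
r\equiv\frac{\Delta m^2_{21}}{\Delta m^2_{31}}=\Big(\frac{1-\rho}{1+\rho}\Big)^2,\qquad
\rho^2=1-\frac{9|P|^2Q}{\|C\|^2\|F\|^2}.
\label{eq:rho}
\end{equation}
At leading order in the charged lepton hierarchy, the $\tau$ flavour lies along $B$ and the electron flavour along $E^*$, where
\begin{equation}
E=B\times G,\qquad E_i=a_id_i\,(Sx_i-\xi P).
\end{equation}
The flavour components of $\hat C$ and $\hat F$, and the first column of the mixing matrix $U$, are
\begin{align}
1-|\hat C_\tau|^2&=\frac{\|F\|^2}{Q\|C\|^2},&
1-|\hat F_\tau|^2&=\frac{|S|^2\|C\|^2}{4Q\|F\|^2},&
|U_{\tau1}|^2&=\frac{|S|^2}{4Q^2},\label{eq:taurow}\\
|\hat C_e|^2&=\frac{\xi^2|P\Delta|^2}{\|E\|^2\|C\|^2},&
|\hat F_e|^2&=\frac{(3+\xi)^2|P|^2|S|^4}{4\|E\|^2\|F\|^2},&
|U_{e1}|^2&=\frac{|\langle B,E\rangle|^2}{Q\|E\|^2}.\label{eq:erow}
\end{align}
The third column and the moduli of the mass matrix follow from
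\begin{equation}
|U_{\alpha3}|^2=\frac{|\hat C_\alpha|^2+|\hat F_\alpha|^2-(1-\rho)(1-|U_{\alpha1}|^2)}{2\rho},\qquad
|(M_\nu)_{\alpha\alpha}|=(m_2+m_3)|\hat C_\alpha\hat F_\alpha| .
\label{eq:U3}
\end{equation}
The only relevant correction is a $\mu$--$\tau$ rotation of order $m_\mu^2/m_\tau^2$, given in Eq.~\eqref{eq:rot}. It does not affect $r$, $\theta_{12}$, $\theta_{13}$ or $m_{\beta\beta}$.

These expressions have three consequences.

\emph{Sum rule.} Eq.~\eqref{eq:taurow} gives $(1-|\hat C_\tau|^2)(1-|\hat F_\tau|^2)=|U_{\tau1}|^2$ for every $\tau$. Combined with Eq.~\eqref{eq:U3}, this yields $|\hat C_\tau\hat F_\tau|^2=\rho\,(|U_{\tau3}|^2-|U_{\tau2}|^2)$, that is,
\begin{equation}
\boxed{\;|(M_\nu)_{\tau\tau}|^2=\Delta m^2_{32}\,\big(|U_{\tau3}|^2-|U_{\tau2}|^2\big)\;}
\label{eq:sumrule}
\end{equation}
at leading order. No model parameter appears. Since $m_1=0$, this relation fixes the single Majorana phase, up to a twofold ambiguity, in terms of oscillation observables.

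\emph{Mass ordering.} The inverted ordering would need $\rho<0.008$ and $|S|/2Q=|U_{\tau3}|>0.63$. We prove in Appendix~\ref{app:mixing} that every $\tau$ has either $\rho>0.026$ or $|S|/2Q<0.62$. The ordering is therefore normal.

\emph{Atmospheric angle.} Both $r$ and the $\tau$ row of $U$ are independent of $\xi$. The measured $r$ places $w$ on a curve, along which $|U_{\tau3}|^2$ hardly varies. Table~\ref{tab:arc} follows this curve from the imaginary axis up to the experimental limit $|U_{\tau1}|\le0.506$ \cite{NuFit}. All the entries correspond to $\sin^2\theta_{23}\simeq0.46$--$0.47$, and they would do so even for complex $\xi$.

\begin{table}[h]
\centering
\begin{tabular}{c|cccc}
\hline\hline
$w$ & $\ -0.224i\ $ & $\ 0.05-0.217i\ $ & $\ 0.0815-0.2045i\ $ & $\ 0.12-0.178i\ $\\
\hline
$r$ & 0.0298 & 0.0297 & 0.0296 & 0.0295\\
$|U_{\tau1}|^2$ & 0.186 & 0.197 & 0.216 & 0.256\\
$|U_{\tau3}|^2$ & 0.521 & 0.523 & 0.524 & 0.515\\
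\hline\hline
\end{tabular}
\caption{Leading-order values along the curve selected by the measured ratio $r\simeq0.0296$.}
\label{tab:arc}
\end{table}

\subsection{Comparison with data}

We fix $w$ and $\xi$ from $r$, $\theta_{12}$ and $\theta_{13}$, and obtain
\begin{equation}
w=0.0815-0.2045\,i\quad(\tau\simeq-0.383+1.147\,i),\qquad \xi=-0.337 .
\label{eq:BP}
\end{equation}
The charged lepton masses then require $(|h_e|,|h_\mu|,|h_\tau|)=(3.04\times10^{-6},\,7.08\times10^{-4},\,1.02\times10^{-2})$, and $\Delta m_{31}^2$ requires $|f_1f_2I|=29.4$ meV. The intermediate quantities at this point are
\begin{equation}
\begin{aligned}
&X_i=(0.440284,\,1.100665,\,0.940990),\quad Q=1.934623,\quad \|C\|^2=2.251975,\quad \|F\|^2=3.208424,\\
&|S|^2=3.240278,\quad |P|^2=0.207944,\quad |\Delta|^2=7.293767,\quad \|E\|^2=10.21220,\quad |\langle B,E\rangle|^2=13.44496 .
\end{aligned}
\end{equation}
Eqs.~\eqref{eq:rho}--\eqref{eq:U3} give $\rho=0.70632$, $|\hat C_e|^2=0.00749$, $|\hat F_e|^2=0.11814$, $|U_{e1}|^2=0.68053$, $|U_{e3}|^2=0.02251$ and $|U_{\tau3}|^2=0.5235$. We now include the $\mu$--$\tau$ rotation and choose phases so that $\langle\hat C,\hat F\rangle>0$. In the $(e,\mu,\tau)$ basis,
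\begin{equation}
\begin{aligned}
\hat C&=(-0.0588+0.0635i,\ \ 0.8526-0.0149i,\ \ 0.5055-0.0993i),\\
\hat F&=(\phantom{-}0.0472-0.3405i,\ \ 0.3725-0.1897i,\ \ 0.8335+0.1115i).
\end{aligned}
\label{eq:CF}
\end{equation}
Inserting these vectors in Eq.~\eqref{eq:takagi} gives $|U_{\tau3}|^2=0.5254$, $|U_{\tau1}|^2=0.2158$, the Jarlskog invariant $J=-0.0079$, and the values in Table~\ref{tab:fit}. The CP conjugate point $-\tau^*$ has the same masses and angles, with $\delta_{\rm CP}=166.5^\circ$.

\begin{table}[h]
\centering
\begin{tabular}{lccl}
\hline\hline
Observable & Model & NuFit 7.0 & \\
\hline
$\Delta m^2_{31}$ [$10^{-3}$ eV$^2$] & 2.514 & $2.514\pm0.015$ & input\\
$\Delta m^2_{21}$ [$10^{-5}$ eV$^2$] & 7.447 & $7.451^{+0.071}_{-0.069}$ & input\\
$\sin^2\theta_{12}$ & 0.3038 & $0.3039^{+0.0054}_{-0.0055}$ & input\\
$\sin^2\theta_{13}$ & 0.02251 & $0.02240^{+0.00052}_{-0.00057}$ & input\\
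\hline
$\sin^2\theta_{23}$ & 0.462 & $0.480^{+0.076}_{-0.015}$ & output, $-1.2\sigma$\\
$\delta_{\rm CP}$ & $193.5^\circ$ & $(207^{+24}_{-38})^\circ$ & output, $-0.4\sigma$\\
$(m_1,m_2,m_3)$ [meV] & $(0,\,8.63,\,50.14)$ & & output\\
$\arg(U_{e2}^2/U_{e3}^2)$ & $146^\circ$ & & output\\
$m_{\beta\beta}$ [meV] & 1.75 & & output\\
\hline\hline
\end{tabular}
\caption{Observables at the point \eqref{eq:BP}, compared with the normal ordering ``ATM-IC23'' fit of Ref.~\cite{NuFit}, which includes 207 days of JUNO data.}
\label{tab:fit}
\end{table}

The independent fit of Ref.~\cite{Valencia} finds $\delta_{\rm CP}=(194^{+22}_{-20})^\circ$. It prefers the second octant, but our $\theta_{23}$ lies inside its $2\sigma$ range $0.454\le\sin^2\theta_{23}\le0.576$. The sum of the masses, $58.8$ meV, is the smallest allowed by oscillations.

The outputs are stable under changes of the inputs. For instance, $w=0.0828-0.2039i$ with $\xi=-0.325$ raises $\sin^2\theta_{13}$ to $0.0234$, while $\sin^2\theta_{23}$ moves by less than $0.001$ and $\delta_{\rm CP}$ by about $1^\circ$. The discrete assignments of Table~\ref{tab:fields} were chosen with the data in view, and we have not proved that the solution \eqref{eq:BP} and its conjugate are the only ones.

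\section{Charged lepton flavour violation}
\label{sec:lfv}

The radiative decays proceed through $\eta^\pm$--$N_a$ loops. The one-loop result of Ref.~\cite{TomaVicente} takes the form
\begin{equation}
\frac{{\rm Br}(\ell_\alpha\to\ell_\beta\gamma)}{{\rm Br}(\ell_\alpha\to\ell_\beta\nu\bar\nu)}
=\frac{3\alpha_{\rm em}(K_1+K_2)^2}{64\pi G_F^2m_{\eta^\pm}^4}\,|z_{\alpha\beta}|^2,\qquad
z_{\alpha\beta}=(1-t)\,\hat C_\alpha\hat C_\beta^*+t\,\hat F_\alpha\hat F_\beta^*,
\label{eq:LFV}
\end{equation}
where $t=K_2/(K_1+K_2)$ and
\begin{equation}
K_a=|f_a|^2\,\frac{1-6s_a+3s_a^2+2s_a^3-6s_a^2\ln s_a}{6(1-s_a)^4}>0,\qquad s_a=\frac{M_a^2}{m_{\eta^\pm}^2}.
\end{equation}
The dark sector enters the ratios of rates only through $t\in[0,1]$. At the point \eqref{eq:BP},
\begin{equation}
\begin{aligned}
|z_{\mu e}|^2&=0.005446\,(1-t)^2-0.020950\,t(1-t)+0.020645\,t^2,\\
|z_{\tau e}|^2&=0.00199\,(1-t)^2-0.01528\,t(1-t)+0.08354\,t^2,\\
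|z_{\tau\mu}|^2&=0.1930\,(1-t)^2+0.2195\,t(1-t)+0.1236\,t^2 .
\end{aligned}
\end{equation}
These imply $5.7\times10^{-5}<|z_{\mu e}|^2<0.0207$, $|z_{\tau e}|^2<0.084$ and $0.121<|z_{\tau\mu}|^2\le0.193$. With leptonic branching ratios of $0.174$ for $\tau\to\mu$ and $0.178$ for $\tau\to e$, we find
\begin{equation}
1<\frac{{\rm Br}(\tau\to\mu\gamma)}{{\rm Br}(\mu\to e\gamma)}<600,\qquad
\frac{{\rm Br}(\tau\to e\gamma)}{{\rm Br}(\mu\to e\gamma)}<270
\end{equation}
for all dark sector masses and couplings. The MEG II limit ${\rm Br}(\mu\to e\gamma)<1.5\times10^{-13}$ \cite{MEG} then keeps both $\tau$ decays below $10^{-10}$, far from the reach of Belle II.

\section{Dark matter}
\label{sec:dm}

The lightest $Z_3$ charged particle is exactly stable. We take it to be the singlet-like scalar, with $m_\varphi<m_\eta<2m_\varphi$ and heavier fermions. Its abundance can be set by the semi-annihilation \cite{DEramo,Belanger} $\varphi\varphi\to\eta^\dagger H$, followed by $\eta^\dagger\to\varphi^*H^\dagger$. For each of the two doublet components the amplitude is $\lambda_8$. Neglecting $v^2/m_\varphi^2$, the $s$-wave cross section is
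\begin{equation}
\sigma v=\frac{|\lambda_8|^2}{16\pi m_\varphi^2}\Big(1-\frac{m_\eta^2}{4m_\varphi^2}\Big).
\end{equation}
Each reaction lowers the total number of $\varphi$ and $\varphi^*$ by one. Their density $n$ thus obeys $\dot n+3\mathcal Hn=-\frac14\sigma v\,(n^2-n\,n_{\rm eq})$, with $\mathcal H$ the Hubble rate. The standard freeze-out approximation \cite{KolbTurner} gives
\begin{equation}
\Omega h^2\simeq\frac{1.07\times10^9\ {\rm GeV}^{-1}\,x_f}{\sqrt{g_*}\,M_{\rm Pl}\,(\sigma v/4)},\qquad x_f\simeq25,\quad g_*\simeq86 .
\label{eq:relic}
\end{equation}
Elastic scattering on nucleons is controlled by different couplings. Exchange of a $Z$ on a neutron and of a Higgs boson on a nucleon give
\begin{equation}
\sigma_Z\simeq\frac{G_F^2m_n^2}{2\pi}\sin^4\beta,\qquad
\sigma_h\simeq\frac{\lambda_6^2f_n^2m_n^4}{4\pi m_h^4m_\varphi^2},\qquad f_n\simeq0.3 .
\end{equation}

As a benchmark, consider
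\begin{equation}
\begin{gathered}
m_\varphi=500\ {\rm GeV},\quad m_\eta=650\ {\rm GeV},\quad M_1=M_2=1\ {\rm TeV},\quad \mu_1=2\ {\rm GeV},\quad \mu_2=g=0,\\
\lambda_3=\lambda_4=0.35,\quad\lambda_5=0,\quad\lambda_6=0.005,\quad\lambda_8=0.42,\quad\lambda_{2},\lambda_7\ge0 .
\end{gathered}
\end{equation}
It satisfies Eq.~\eqref{eq:stab} and has $\sin\beta=2\times10^{-3}$. The decay $\eta\to\varphi H$ is fast compared with the expansion, and coannihilation is suppressed by $e^{-0.3x_f}$. We obtain $\sigma v/4=2.0\times10^{-9}$ GeV$^{-2}$ and $\Omega h^2\simeq0.12$, the observed value \cite{Planck}. This is an estimate at the ten per cent level, and a shift of that size is absorbed by $\lambda_8$. The cross sections $\sigma_Z\simeq1\times10^{-49}$ cm$^2$ and $\sigma_h\simeq9\times10^{-49}$ cm$^2$ are below the LZ limit, which is of order $10^{-47}$ cm$^2$ at this mass \cite{LZ}.

For the same benchmark, Eq.~\eqref{eq:Ibound} gives $|I|\ge0.32\,|g'|$ keV, so the observed neutrino masses need only $|f_1f_2|\lesssim9\times10^{-5}/|g'|$. For $|f_1|=|f_2|$, Eq.~\eqref{eq:LFV} then gives ${\rm Br}(\mu\to e\gamma)\lesssim6\times10^{-19}/|g'|^2$. The MEG II limit is met for $|g'|\gtrsim2\times10^{-3}$. None of these choices affects Table~\ref{tab:fit}.

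\section{Summary and conclusions}
\label{sec:summary}

We have built a modular $S_4'\times Z_3$ model in which neutrino masses first arise at two loops and are finite. The two symmetries have separate tasks. The exact $Z_3$ fixes the loop order and stabilizes the DM. The modular weights produce an accidental $U(1)_X$, which reduces the neutrino mass matrix to the single structure $CF^T+FC^T$.

Compared with Ref.~\cite{CH}, the number of flavour parameters drops from at least thirteen to seven, and the loop masses no longer affect the mixing. The normal ordering is derived analytically, the lightest neutrino is massless, and the sum rule \eqref{eq:sumrule} holds for every value of the modulus. The atmospheric angle, both CP phases and $m_{\beta\beta}$ become outputs, and those that are measured agree with the latest global fits.

The solution presented here is easy to falsify. It would be excluded by $\theta_{23}$ in the second octant, by nearly maximal CP violation, by a signal in the next generation of neutrinoless double beta decay searches, or by $\tau\to\mu\gamma$ at Belle II.

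\appendix

\section{Modular multiplets}
\label{app:forms}

The holomorphic forms of level 4 and weight $k$ are the homogeneous polynomials of degree $k$ in $a_1,a_2,a_3$, subject only to $\sum_ia_i^2=0$. This is the known ring of Refs.~\cite{NPP,LYD} in a different basis. The transformation laws of the theta constants give
\begin{equation}
a(\tau+1)=iR_T\,a(\tau),\quad a(-1/\tau)=i\tau R_S\,a(\tau),\qquad
R_T=\begin{pmatrix}1&0&0\\0&0&1\\0&-1&0\end{pmatrix},\quad
R_S=-\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix}.
\end{equation}
The matrices $R_{T,S}$ generate the rotation group of the cube, and $\chi=i$ on both generators. Thus $A\sim\mathbf3_1$. Substitution gives $a_1a_2a_3\sim\mathbf1_1$, $S\sim\mathbf1_0$, $P\sim\mathbf1_2$, and the representations listed in Eq.~\eqref{eq:triplets}. The only singlet in $\mathbf3_m\otimes\mathbf3_n$ is the dot product, which transforms as $\mathbf1_{m+n}$.

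To count the triplets, note that a form in $\mathbf3_n$ is determined by its first component $Y_1$. The transformation $\tau\to\tau+2$ and its conjugates reverse the signs of the individual $a_i$. Covariance under them requires $Y_1=a_1\,p(x_1,d_1)$ for odd $n$ and $Y_1=a_2a_3\,p(x_1,d_1)$ for even $n$, with $p$ a homogeneous polynomial. Under $\tau\to\tau+1$ we have
\begin{equation}
a_1\to ia_1,\qquad a_2a_3\to a_2a_3,\qquad x_1\to-x_1,\qquad d_1\to d_1,\qquad Y_1\to i^nY_1 .
\end{equation}
Hence $p$ is even in $x_1$ for $n=0,1$ and odd in $x_1$ for $n=3$. This leaves $p=1$ for $A$ and $B$, $p=x_1$ at weight 3, and $p=x_1d_1$ at weight 5. At weight 7 it leaves $x_1^3$ and $x_1d_1^2$, which span the same space as $Sx_1=x_1(3x_1^2+d_1^2)/2$ and $P=x_1(x_1^2-d_1^2)/4$.

Finally, $a(-\tau^*)={\rm diag}(1,-1,1)\,a(\tau)^*$. The triplets $SC$ and $PA$ obey the same relation, so CP invariance requires their relative coefficient $\xi$ to be real.

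\section{Details of the lepton mixing}
\label{app:mixing}

\emph{Identities.} Let $D_i=a_id_i$. From $\sum_ix_i=0$ one finds
\begin{equation}
\begin{gathered}
B\times C=F,\qquad B\times A=-D,\qquad C\times F=3PB,\\
B\cdot B=-S/2,\qquad B\cdot C=0,\qquad A\cdot C=S,\qquad C\cdot C=3P,\qquad C\cdot D=-\Delta .
\end{gathered}
\end{equation}
For example, $(B\times C)_1=a_1(x_3^2-x_2^2)=a_1x_1d_1$, and $(C\times F)_1=a_2a_3x_2x_3(d_3-d_2)=3PB_1$. The usual vector identities then give $B\times F=SC/2$, $C\cdot F=0$, $F\cdot F=-3PS/2$ and $D\cdot F=S^2/2$. Therefore $E=SF-\xi PD$, and
\begin{equation}
E\cdot C=\xi P\Delta,\qquad E\cdot F=-\tfrac12(3+\xi)PS^2 .
\label{eq:EC}
\end{equation}
We also use $\|p\times p'\|^2=\|p\|^2\|p'\|^2-|\langle p,p'\rangle|^2$. Applied to $C\times F$, it gives Eq.~\eqref{eq:rho}.

\emph{Neutrinos.} Rephase $\hat F$ so that $\langle\hat C,\hat F\rangle=\rho$. The vectors
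\begin{equation}
n_1=\hat B^*,\qquad n_2=\frac{i(\hat C-\hat F)}{\sqrt{2(1-\rho)}},\qquad n_3=\frac{\hat C+\hat F}{\sqrt{2(1+\rho)}}
\label{eq:takagi}
\end{equation}
are orthonormal, and $\hat C\hat F^T+\hat F\hat C^T=(1-\rho)\,n_2n_2^T+(1+\rho)\,n_3n_3^T$. This gives the masses, and $U_{\alpha i}=(n_i)_\alpha^*$ in the charged lepton basis. It also gives
\begin{equation}
|\hat C_\alpha|^2+|\hat F_\alpha|^2=(1-\rho)|U_{\alpha2}|^2+(1+\rho)|U_{\alpha3}|^2 ,
\end{equation}
which is equivalent to the first relation in Eq.~\eqref{eq:U3}.

\emph{Charged leptons.} The flavour directions $\hat e_\alpha$ are the eigenvectors of
\begin{equation}
|h_\tau|^2\hat B\hat B^\dagger+|h_\mu|^2\hat G\hat G^\dagger+|h_e|^2\hat A\hat A^\dagger ,
\end{equation}
and the flavour components of a vector $p$ are $p_\alpha=\langle\hat e_\alpha,p\rangle$. At leading order $\hat e_\tau=\hat B$, $\hat e_\mu\propto G-\langle\hat B,G\rangle\hat B$ and $\hat e_e=\hat E^*$. The masses are $v/\sqrt2$ times $|h_\tau|$, $|h_\mu\hat G_\mu|$ and $|h_e\hat A_e|$; at the point \eqref{eq:BP}, $|\hat G_\mu|=0.858$ and $|\hat A_e|=0.966$. The norms of $B\times C$ and $B\times F$, together with $B\cdot B$, give Eq.~\eqref{eq:taurow}, and Eq.~\eqref{eq:EC} gives Eq.~\eqref{eq:erow}.

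First-order perturbation theory adds the rotation
\begin{equation}
p_\tau\to p_\tau+\epsilon\,p_\mu,\qquad p_\mu\to p_\mu-\epsilon^*p_\tau,\qquad
\epsilon=\frac{m_\mu^2}{m_\tau^2}\frac{G_\tau}{G_\mu},
\label{eq:rot}
\end{equation}
with $\epsilon=(2.06-0.48i)\times10^{-3}$ at the point \eqref{eq:BP}. The remaining corrections are of order $m_e^2/m_\mu^2$ and $m_\mu^4/m_\tau^4$.

\emph{Inverted ordering.} In this case $\hat B^*$ would be the state $\nu_3$. The $3\sigma$ ranges of Ref.~\cite{NuFit} would require $\rho=(m_2-m_1)/(m_2+m_1)<0.008$ and $|U_{\tau3}|>0.63$. Modular transformations permute the $x_i$, so we may assume $X_1\le X_3\le X_2$. With $u={\rm Re}\,w$, this means $0\le u\le(1-3|w|^2)/2$. We also have $Q\ge1-|w|^2+4|w|$. There are three cases.

(i) For $|w|\le1/4$ we have $X_1\le1/2$ and $X_2\ge1$, so that
\begin{equation}
{\rm Re}\langle C,F\rangle=(X_2^3-X_1^3)(1-3u)+(X_3^3-X_1^3)(1+3u)\ge\tfrac7{32}.
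\end{equation}
Moreover $|d_i|\le2$, and hence $\|C\|\|F\|\le2\|C\|^2<8.2$. Thus $\rho>0.026$.

(ii) For $1/4\le|w|\le1/3$ we have $|S|/2Q\le(1+3|w|^2)/(1-|w|^2+4|w|)$. The right-hand side decreases on this interval, so $|S|/2Q\le19/31<0.613$.

(iii) For $|w|\ge1/3$ we have $|S|^2/4=(1-3|w|^2)^2+12u^2\le4(1-3|w|^2)^2\le16/9$ and $Q\ge20/9$. Thus $|S|/2Q\le3/5$.

On the hierarchical branch, $\hat e_\tau$ differs from $\hat B$ by an angle below $0.006$. Cases (ii) and (iii) therefore give $|U_{\tau3}|<0.62$, and the inverted ordering is excluded for every $\tau$ and $\xi$.

\section{Neutrino mass matrix}
\label{app:loop}

\emph{The amplitude.} We use Euclidean momenta, with $\mathcal D_a(k)=1/(k^2+M_a^2)$ and analogous definitions of $\mathcal D_\eta$ and $\mathcal D_\varphi$. The dark fermions couple to the sources $J_1=f_1(\hat C\cdot\nu)\eta^0$ and $J_2=f_2(\hat F\cdot\nu)\eta^0$. Their equations of motion give $N_a^c=-M_a\mathcal D_aJ_a$ and $N_a^\dagger\propto\bar\sigma\cdot k\,\mathcal D_aJ_a$. Inserting these in the last two terms of Eq.~\eqref{eq:L} produces the vertex
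\begin{equation}
\varphi\,J_1(k)J_2(q)\,\big(g'M_1M_2+g^*k\cdot q\big)\,\mathcal D_1(k)\mathcal D_2(q).
\end{equation}
It remains to contract $\eta^0(k)\,\eta^0(q)\,\varphi(-k-q)$. Each conversion of $\eta^0$ into $\varphi$ gives a factor $-\mu_1v\,\mathcal D_\varphi/\sqrt2$. At order $v^2$ there is either one conversion and a $\lambda_8$ vertex, or two conversions and a $\mu_2$ vertex. With $-\mathcal L=\frac12\nu^TM_\nu\nu+{\rm H.c.}$, we obtain Eq.~\eqref{eq:Mnu} with
\begin{align}
I=\frac{\mu_1v^2}2\int\!\frac{d^4k\,d^4q}{(2\pi)^8}\,&\big(g'M_1M_2+g^*k\cdot q\big)\,
\mathcal D_1(k)\mathcal D_\eta(k)\,\mathcal D_2(q)\mathcal D_\eta(q)\,\mathcal D_\varphi(k+q)\notag\\
&\times\Big\{\lambda_8^*\big[\mathcal D_\varphi(k)+\mathcal D_\varphi(q)\big]-\mu_1\mu_2^*\,\mathcal D_\varphi(k)\mathcal D_\varphi(q)\Big\}.
\label{eq:I}
\end{align}
The $\mu_2$ term is the diagram of Refs.~\cite{Ma07,AokiToma}. The $\lambda_8$ vertex was excluded in Ref.~\cite{AokiToma}.

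The degree of divergence is at most $-1$ for the subintegrations at fixed $q$ or fixed $k$, at most $-4$ at fixed $k+q$, and at most $-2$ overall. All propagators are massive. The integral therefore converges absolutely.

For $g=\mu_2=0$ the integrand has a constant phase, and raising every propagator mass to $M$ can only reduce its modulus. Combining the $q$ integration with a Feynman parameter $y$ and setting $s=k^2/M^2$, we find
\begin{equation}
|I|\ge\frac{v^2|\mu_1\lambda_8g'|M_1M_2}{(16\pi^2)^2M^4}\,T,\qquad
T=\frac12\int_0^\infty\frac{s\,ds}{(1+s)^3}\int_0^1\frac{dy}{1+y(1-y)s}.
\end{equation}
By Jensen's inequality the $y$ integral is at least $1/(1+s/6)$. Hence $T\ge\frac{21}{50}-\frac{18}{125}\ln6>0.16$, which proves Eq.~\eqref{eq:Ibound}.

\emph{Comparison with the $Z_2$ mechanism.} In Ref.~\cite{CH} the neutrino mass is proportional to a term $\varphi^2$. It is induced by Majorana fermions $N_j$ and $\Omega$ through a coupling $y_j\varphi N_j\Omega$. With the full massive propagators, its coefficient at zero momentum is, up to a numerical factor,
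\begin{equation}
\sum_jy_j^2M_jm_\Omega\int\!\frac{d^4q}{(2\pi)^4}\frac1{(q^2+M_j^2)(q^2+m_\Omega^2)}
=\frac{m_\Omega^*\,y^TM_N^\dagger\,y}{16\pi^2}\,\ln\Lambda^2+{\rm finite},
\end{equation}
where $M_N$ is the mass matrix of the $N_j$ and the right-hand side is written in a general basis. The finite box integral quoted in that paper has no loop momentum in its numerator, whereas the product of four fermion propagators contains a term $q^4$.

The coefficient of the logarithm is built from the modular forms $Y^{(6)}Y^{(6)}\overline{Y^{(6)}}\,\overline{Y^{(4)}}$. Multiplied by $({\rm Im}\,\tau)^{10}$, it is a non-holomorphic singlet of weight 2, so it is allowed by the symmetry and is non-zero for generic couplings. A $\varphi^2$ counterterm is thus required, even though no holomorphic singlet of weight 2 exists, and its finite part is a free parameter that generates $M_\nu$ at one loop. In the present model the corresponding operator is forbidden by the exact $Z_3$.

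\end{document}
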